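\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}[1]{\boxed{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\arraystretch}{1.15}

\title{\bf Latin squares with many pinned entries, built around one transversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ghafari and Wanless that, for
every even $n\ge10$, some latin square of order $n$ has a transversal
and has $\lfloor n/6\rfloor$ entries common to all of its transversals.
We choose the transversal first, then fit the square around it using
$3$-colourings of a cycle. A count of a few lines shows that the same
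squares have at least $19n^2/36+O(n)$ transversal-free entries.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{latin square} of order $n$ is an $n\times n$ array on $n$
symbols with no symbol repeated in a row or a column. If symbol $s$
occupies row $r$ and column $c$, then $(r,c,s)$ is an \emph{entry}. A
\emph{transversal} consists of $n$ entries, no two of which share a row,
a column or a symbol. In a square that has a transversal, an entry is
\emph{pinned} if no transversal omits it. An entry is
\emph{transversal-free} if no transversal uses it, and $\tau(L)$ counts
the transversal-free entries of a square $L$.

We give new proofs of two results of Ghafari and Wanless \cite{GW}. The
first is their main theorem.

\begin{theorem}\label{t:main}
For every even $n\ge10$, some latin square of order $n$ has at least
$\lfloor n/6\rfloor$ pinned entries.
\end{theorem}

\begin{theorem}\label{t:free}
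For every even $n\ge10$, some latin square $L$ of order $n$ has a
transversal and satisfies $\tau(L)\ge19n^2/36+O(n)$.
\end{theorem}

Both are proved in Section~\ref{s:proof}, without relying on any earlier
result. Egan and Wanless \cite{EW} had previously obtained one pinned
entry for each even $n\ge10$. The only proof of Theorem~\ref{t:main}
that we know of is the one in \cite{GW}; the sequel \cite{GW2} quotes
the theorem and studies other ways for transversals to intersect. That
proof treats three families of squares separately, according to
$n\bmod6$. Each family is defined by a formula with twelve or thirteen
cases, and is given its own transversal by a formula with between seven
and thirteen cases.

Much of that work goes into making the transversal pass through
prescribed cells of about $n/6$ three-row modifications of the cyclic
square. Our main observation is that this is unnecessary. Such
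modifications can be described by proper $3$-colourings of a cycle. Once
a single entry elsewhere is pinned, a colouring can be chosen to
accommodate \emph{any} three columns that the transversal uses, and
still to pin an entry. So the transversal can be a slight perturbation
of the map $c\mapsto2c$, and one argument serves for all $n$. The
residue of $n$ modulo $6$ only selects one of three small tables.

Several ingredients are borrowed. Lemma~\ref{l:low} is a form of the
$\Delta$-Lemma of Evans \cite{Ev} and of Wanless and Webb \cite{WW},
used as in \cite{GW} to force an extreme value in every row. The plan of
gaining one pinned entry from each group of three rows is from
\cite{GW}. So are our arrays $H_5$ and $H_6$: up to relabelling and an
exchange of columns with symbols, they are the modified rows among the
first four rows of the squares $\mathcal V_n$ and $\mathcal T_n$ there.
The array $H_7$ was found using Dr\'apal's correspondence between latin
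trades and dissections into triangles \cite{Dr}. Our notation for rows
is the siteswap notation of juggling \cite{BEGW}.

\section{Fitting a square around a transversal}\label{s:proof}

Columns and symbols will be elements of $\Z_n$. Fix a set $I$ of $n$
consecutive integers. The \emph{height} of an entry $(r,c,s)$ is the
element of $I$ congruent to $s-c$ modulo $n$. The \emph{spread} of a row
is its largest height minus its smallest. An entry is \emph{low} if no
entry in its row has smaller height.

\begin{lemma}\label{l:low}
Suppose that the spreads of the rows of a latin square of order $n$ sum
to less than $n$. If one transversal consists of low entries, then every
transversal does.
\end{lemma}

\begin{proof}
The columns of a transversal run through $\Z_n$, as do its symbols, so
its heights sum to a multiple of $n$. In particular, the sum $\mu$ of
the row minima is a multiple of $n$. The heights of any transversal have
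a sum between $\mu$ and $\mu+n-1$, which must therefore equal $\mu$.
\end{proof}

We will specify squares by their heights. Call a row $h:\Z_n\to\Z$
\emph{valid} if $c\mapsto c+h(c)$ permutes $\Z_n$. A \emph{band} on a
set $D\subseteq I$ is an array of $|D|$ valid rows in which every column
contains each element of $D$. For example, a constant row is a band.
Stacking bands whose sets partition $I$ gives the heights of a latin
square.

There is an easy test for validity. For an integer $k$, the
\emph{$k$-pieces} are the words
\[
(k),\qquad(k+1,\,k-1),\qquad(k+2,\,k-1,\,k-1),\qquad(k+1,\,k+1,\,k-2).
\]
A $k$-piece written in an interval $J$ of columns produces exactly the
symbols $J+k$. Hence a row is valid if, read cyclically, it can be cut
into $k$-pieces for a single value of $k$.

The next lemma supplies almost all of the pinned entries.

\begin{lemma}\label{l:band}
Let $q,x,y,z$ be distinct columns, in this cyclic order, and let
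$\{f,f+1,f+2\}\subseteq I$. There is a band on $\{f,f+1,f+2\}$ in which
rows $1,2,3$ have height $f$ in columns $x,y,z$ respectively, and row
$2$ has height $f$ only in columns $q$ and $y$.
\end{lemma}

\begin{proof}
View $\Z_n$ as a cycle, and give $q$ and $y$ colour $2$. The other
vertices form two paths, one containing $x$ and one containing $z$.
Colour each path alternately with $1$ and $3$, so that $x$ gets $1$ and
$z$ gets $3$. This is a proper colouring $w:\Z_n\to\{1,2,3\}$.

In column $c$, put $f$ in row $w(c)$, put $f+2$ in row $w(c+1)$, and put
$f+1$ in the remaining row. A row then has $f+2$ in column $c$ if and
only if it has $f$ in column $c+1$. So each row can be cut into the
$(f+1)$-pieces $(f+2,f)$ and $(f+1)$, and is valid.
\end{proof}

From now on $n=2m\ge10$, and we write
\[
m=\ell+3t\quad\text{with }\ell\in\{5,6,7\}\text{ and }t\ge0,
\qquad I=\{2-m,\dots,m+1\}.
\]
We need one more band, $H_\ell$, to provide the first pinned entry. It
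is shown below, starting from column $0$. The part after the bar is
repeated until there are $n$ columns, which is possible because
$n=2\ell+6t$. Beside each row is its form as a cyclic word, where $*$
denotes repetition.
\begin{align*}
H_5&=\left[\begin{array}{cccc|ccc}
3&3&\bx0&2&2&2&2\\
\bx0&2&3&3&0&3&3\\
2&0&2&\bx0&3&0&0
\end{array}\right]
&&\begin{array}{l}
330\cdot2^*\\ 2\cdot(330)^*\\ 20\cdot20\cdot(300)^*
\end{array}\\[1ex]
H_6&=\left[\begin{array}{cccccc|ccc}
3&3&\bx0&2&2&2&2&2&2\\
1&1&2&\bx0&1&1&1&1&1\\
\bx0&2&3&1&3&3&0&3&3\\
2&0&1&3&0&\bx0&3&0&0
\end{array}\right]
&&\begin{array}{l}
330\cdot2^*\\ 20\cdot1^*\\ 2\cdot31\cdot(330)^*\\ 20\cdot1\cdot(300)^*
\end{array}\\[1ex]
H_7&=\left[\begin{array}{cccccccc|cc}
4&4&4&4&4&5&\bx3&4&4&4\\
3&5&3&5&5&\bx2&4&5&3&5\\
2&2&2&3&\bx1&3&1&2&2&2\\
1&3&\bx1&2&3&1&2&3&1&3\\
5&\bx1&5&1&2&4&5&1&5&1
\end{array}\right]
&&\begin{array}{l}
53\cdot4^*\\ 552\cdot4\cdot(53)^*\\ 31\cdot31\cdot2^*\\
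2\cdot31\cdot2\cdot(31)^*\\ 24\cdot(51)^*
\end{array}
\end{align*}
Let $D_5=\{0,2,3\}$, $D_6=\{0,1,2,3\}$ and $D_7=\{1,2,3,4,5\}$.

\begin{lemma}\label{l:head}
The array $H_\ell$ is a band on $D_\ell$ whose spreads sum to $2\ell-1$.
The boxed entry in each row is low, and in each of the first
$\lfloor\ell/3\rfloor$ rows it is the only low entry.
\end{lemma}

\begin{proof}
The words on the right cut each row into $k$-pieces for a single $k$,
except for the last row of $H_7$. For that row, note that $(51)^*$ is
valid since $n$ is even, and that replacing one $51$ by $24$ merely
exchanges two symbols. The spreads sum to $3+3+3$, $3+2+3+3$ and
$2+3+2+2+4$ respectively. The other claims are read off the arrays.
\end{proof}

Next we choose the transversal, by giving its height $g(c)$ in each
column $c$. We represent the columns by the elements of $I$. Let
$F=\{\ell+1+3i:0\le i<t\}$, and put
\begin{equation}\label{e:g}
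\begin{aligned}
g(c)&=c&&\text{for }c<0,\\
\big(g(f+1),\,g(f+2),\,g(f+3)\big)&=(f,\,f+3,\,f)&&\text{for }f\in F.
\end{aligned}
\end{equation}
This leaves the columns $0,\dots,\ell+1$, for which we use the following
table.
\[
\begin{array}{c|l|l}
\ell&g(0),\dots,g(\ell+1)&\text{symbols }c+g(c)\\ \hline
5&\bx0,\,6,\,\bx0,\,\bx0,\,1,\,4,\,5&0,7,2,3,5,9,11\\
6&\bx0,\,6,\,\bx0,\,\bx0,\,5,\,\bx0,\,7,\,4&0,7,2,3,9,5,13,11\\
7&0,\,\bx1,\,\bx1,\,8,\,\bx1,\,\bx2,\,\bx3,\,6,\,7&0,2,3,11,5,7,9,13,15
\end{array}
\]
The boxed values agree, in column and in height, with the boxed entries
of $H_\ell$. The unboxed values list $\{0,\dots,\ell+1\}\setminus D_\ell$
once each. Let $K$ be the set of elements of $I$ that lie neither in
$D_\ell$ nor in any of the disjoint triples $\{f,f+1,f+2\}$ with
$f\in F$. These triples cover $\ell+1,\dots,m$.

\begin{lemma}\label{l:g}
The symbols $c+g(c)$ are distinct modulo $n$. Apart from its boxed
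values, $g$ takes each value in $F$ three times, each value in $K$ once,
and no other value.
\end{lemma}

\begin{proof}
The negative columns give the symbols $4-n,6-n,\dots,-2$. The table
gives $0$, $2$ and $3,5,\dots,2\ell+1$. Each $f\in F$ gives $2f+1$,
$2f+5$ and $2f+3$, which continues the odd symbols up to $n+1$. So we
have $m$ consecutive even integers and $m$ consecutive odd integers, and
these are distinct modulo $n$.

The negative columns and the table supply each element of $K$ other than
$m+1$ once, together with one copy of $\ell+1$. Each $f\in F$ supplies
two copies of $f$ and one of $f+3$. As $F\cup\{m+1\}$ is the progression
$\ell+1,\ell+4,\dots,m+1$, the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $q$ be the column of the boxed entry in the first row of $H_\ell$.
For each $f\in F$, name the three columns where $g=f$ as $x_f,y_f,z_f$,
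so that $q,x_f,y_f,z_f$ are in cyclic order. Let $B_f$ be the band on
$\{f,f+1,f+2\}$ that Lemma~\ref{l:band} gives for these four columns.
Stack $H_\ell$, the bands $B_f$, and one constant row for each element
of $K$. The result describes a latin square $L$.

Let $T$ consist of the entry of height $g(c)$ in each column $c$. By
Lemma~\ref{l:g}, its symbols are distinct, and it is made up of the
boxed entries of $H_\ell$, one entry of height $f$ from each row of each
$B_f$, and one entry from each constant row. Thus $T$ is a transversal
of low entries. The spreads of the rows of $L$ sum to at most
$2\ell-1+6t=n-1$. By Lemma~\ref{l:low}, every transversal consists of
low entries.

Hence the boxed entries in the first $\lfloor\ell/3\rfloor$ rows of
$H_\ell$ are pinned, and one of them occupies column $q$. Row $2$ of
$B_f$ has low entries only in columns $q$ and $y_f$, so its entry in
column $y_f$ is pinned as well. This makes
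$\lfloor\ell/3\rfloor+t=\lfloor n/6\rfloor$ pinned entries.
\end{proof}

To illustrate, let $n=16$. Then $\ell=5$, $F=\{6\}$ and $q=2$, and $g$
takes the value $6$ in columns $7$, $9$ and $1$. The band $B_6$, with
the entries of $T$ boxed, is
\[
\left[\begin{array}{*{16}{c}}
6&7&8&6&8&6&8&\bx6&7&8&6&8&6&8&6&8\\
7&8&6&7&7&7&7&7&8&\bx6&7&7&7&7&7&7\\
8&\bx6&7&8&6&8&6&8&6&7&8&6&8&6&8&6
\end{array}\right].
\]

Heights also make it easy to count transversal-free entries.

\begin{proof}[Proof of Theorem~\ref{t:free}]
Take the square $L$ above and its $p=\lfloor n/6\rfloor$ pinned entries.
The $2tn$ entries of height $f+1$ or $f+2$, for $f\in F$, are not low,
so they are transversal-free. Each of the other $n-2t$ heights occurs
once in each column, and hence once with each symbol. Among the entries
with these heights, $p(n-2t)$ lie in the column of a pinned entry,
$p(n-2t)$ carry the symbol of a pinned entry, and at most $p^2$ do both.
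All of them are transversal-free, except for the pinned entries
themselves. Since $p$ and $t$ are both $n/6+O(1)$,
\[
\tau(L)\ge2tn+2p(n-2t)-p^2-p=\frac{19}{36}\,n^2+O(n).\qedhere
\]
\end{proof}

\section{Concluding remarks}

To show that an entry is pinned, we used only that a transversal meets
each row and column once and has height sum divisible by $n$. Sets of
entries with these properties are the \emph{suitable diagonals} of
\cite{GW}. So we have also proved the stronger form of
Theorem~\ref{t:main} given there, in which the $\lfloor n/6\rfloor$
entries lie in every suitable diagonal.

Ghafari and Wanless ask whether more than $\lfloor n/6\rfloor$ entries
can be pinned. For $n\equiv2\pmod6$ our squares have one more: the third
row of $H_7$ has low entries only in columns $4$ and $q=6$, so its boxed
entry is also pinned. We have not improved the constant $1/6$. Nor have
we considered the separate theorem in \cite{GW} on subsquares of latin
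squares of odd order.

\end{document}
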